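# Exact convergence rates for Gaussian-smoothed empirical measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the worst-case rate at which a Gaussian-smoothed empirical measure of a subgaussian law converges in $W_2$ and in relative entropy. The result covers every dimension and every ratio of the subgaussian constant $K$ to the noise level $\sigma$, including $K=\sigma$. For $K>\sigma$, only the polynomial exponent of the $W_2$ rate was known, and only in dimension one. We also locate a phase transition in $p$ for $W_p$. Finally, we show that the sample complexity of smoothed entropy estimation on the cube is $e^{dC(\sigma)+o(d)}$, where $C(\sigma)$ is the capacity of the amplitude-constrained Gaussian channel.

## 1. Introduction

Let $\mathcal G_K$ be the class of laws $P$ on $\mathbb R^d$ such that $X\sim P$ satisfies $\mathbb E e^{\lambda\cdot(X-\mathbb EX)}\le e^{K^2|\lambda|^2/2}$ for all $\lambda$. Let $P_n$ be the empirical measure of $n$ independent samples $X_1,\dots,X_n$ from $P$. Put
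$$\mu=P*N(0,\sigma^2I),\qquad \mu_n=P_n*N(0,\sigma^2I),\qquad \theta=\frac{(K^2+\sigma^2)^2}{2(K^4+\sigma^4)}.$$
For $K>\sigma$ we have $1/2<\theta<1$. Write $I_{\chi^2}(P)$ for the $\chi^2$-mutual information between $X$ and $X+\sigma Z$, where $Z$ is an independent standard Gaussian vector. It equals $n\,\mathbb E\chi^2(\mu_n\|\mu)$.

### Previous results

Goldfeld, Greenewald, Niles-Weed and Polyanskiy [1] proved that $\mathbb EW_1(\mu_n,\mu)=O(n^{-1/2})$ for all $K$. They also proved that $W_2^2$, KL and $\chi^2$ have expectation $O(1/n)$ when $K<\sigma/2$. They asked for the threshold at which $I_{\chi^2}$ can be infinite, and for the $W_2$ rate beyond it.

Block, Jia, Polyanskiy and Rakhlin [2] obtained the following.

- The rate $1/n$ holds for all $K<\sigma$, and $I_{\chi^2}$ can be infinite when $K>\sigma$.
- For $K>\sigma$ and $d=1$, the worst-case rate for $W_2^2$ is $n^{-\theta+o(1)}$. For $d\ge2$, this leaves the exponent between $1/2$ and $\theta$.
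- For all $K$, $\mathbb E\,\mathrm{KL}(\mu_n\|\mu)=O((\log n)^d/n)$. For $K>\sigma$ it can be $\omega(1/n)$.

Fu and Lee [3, Lemma 3] improved the KL upper bound to $O((\log n)^{d/2}/n)$; see [4] for the Hellinger distance. For $W_p$, the parametric rate is known when $K/\sigma$ is small enough in terms of $p$ [5, 6]. Bounds under moment assumptions appear in [7, 8].

For estimating the differential entropy $h(\mu)$, [1] bounds the risk of the plug-in estimator $h(\mu_n)$ by $e^{O(d)}n^{-1/2}$. On the class $\mathcal F_d$ of laws on $[-1,1]^d$, the bounds there place the exponential growth rate in $d$ of the sample complexity between
$$C(\sigma):=\max_{X\in[-1,1]}I(X;X+\sigma Z_1)\quad\text{and}\quad\min\Big\{\frac4{\sigma^2},\ 2\log\frac{2}{\min(1,\sigma)}\Big\}.$$

### New results

**Theorem 1.** Fix $d\ge1$ and $K,\sigma>0$. For $n\ge2$, the following orders hold as both upper and lower bounds, with constants depending only on $d,K,\sigma$.

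| | $\sup_{P\in\mathcal G_K}\mathbb E W_2^2(\mu_n,\mu)$ | $\sup_{P\in\mathcal G_K}\mathbb E\,\mathrm{KL}(\mu_n\Vert\mu)$ |
|---|---|---|
| $K<\sigma$ | $n^{-1}$ | $n^{-1}$ |
| $K=\sigma$ | $n^{-1}(\log n)^{(d-1)/2}$ | $n^{-1}(\log n)^{(d-1)/2}$ |
| $K>\sigma$ | $n^{-\theta}(\log n)^{[(d-3)(1-\theta)-1]/2}$ | $n^{-1}(\log n)^{d/2}$ |

Moreover, $I_{\chi^2}$ is bounded on $\mathcal G_K$ if $K<\sigma$, or if $K=\sigma$ and $d=1$. In every other case it is infinite for some $P\in\mathcal G_K$.

The new parts are the whole case $K=\sigma$, the $W_2$ rate for $K>\sigma$, and the KL lower bound for $K>\sigma$. In particular, the exponent of [2] is correct in every dimension, and its factor $n^{o(1)}$ is replaced by the exact power of $\log n$. A remark in [2] places $K=\sigma$ in the non-parametric regime, but the construction there needs $K>\sigma$. Theorem 1 shows that this case is non-parametric exactly when $d\ge2$.

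The $W_2$ rate for $K>\sigma$ is a special case of the next result.

**Theorem 2.** Let $K>\sigma$ and $d\ge1$. With constants depending also on $p$,
$$\sup_{P\in\mathcal G_K}\mathbb EW_p^p(\mu_n,\mu)\asymp\begin{cases}n^{-p/2},&1\le p<2\theta,\\ n^{-\theta}(\log n)^{[(d-3)(1-\theta)+1-p]/2},&2\theta<p<\infty.\end{cases}$$

The last theorem closes the exponential gap for entropy estimation.

**Theorem 3.** For $0<s<1$ define
$$M_s=\Big(1+\frac{K^2}{(1-s)\sigma^2}\Big)^{d/2}\ \text{ on }\mathcal G_K,\qquad M_s=\exp\Big(dC(\sigma)+\frac{2sd}{(1-s)\sigma^2}\Big)\ \text{ on }\mathcal F_d .$$

(a) For every $P$ in the corresponding class, with $K=1$ for $\mathcal F_d$,
$$\mathbb E|h(\mu_n)-h(\mu)|\le\frac{3dK^2}{\sigma^2\sqrt n}+\frac1s\Big(\frac{M_s}{n}\Big)^s .$$

(b) For each sufficiently small fixed $\eta>0$, the minimax sample complexity for absolute-error risk $\eta$ on $\mathcal F_d$ is $e^{dC(\sigma)+o(d)}$ as $d\to\infty$. The plug-in estimator attains this exponent.

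(c) For each fixed $\eta>0$, the sample complexity of the plug-in estimator on $\mathcal G_K$ is $(1+K^2/\sigma^2)^{d/2+o(d)}$.

The lower bound in (b) is from [1]; the matching upper bound is new. We do not determine the dependence on $d$ of the constants in Theorems 1 and 2, the exact order at $p=2\theta$, or the $W_p$ rate for $p>2$ and $K\le\sigma$.

**Method.** As observed in [2], transport is slow because sampling errors must cross regions where $\mu$ has very low density. We move mass by a linearized flow to the edge of such a region, translate it across, and resume the flow. This gives a deterministic transport inequality in every dimension (Proposition 7). We apply it on a partition with a bounded number of cells, so that no logarithms are lost.

## 2. Preliminaries

By scaling and translation, take $\sigma=1$ and, for $P\in\mathcal G_K$, take $\mathbb EX=0$. Put $\kappa=K^{-2}$. Let $\gamma_x=N(x,I)$ have density $\varphi_x$, and write $\gamma=\gamma_0$, $\varphi=\varphi_0$. Let $q,q_n$ be the densities of $\mu,\mu_n$. We write $\zeta f=\int f\,d\zeta$, and test functions $f$ belong to $C_c^\infty(\mathbb R^d)$. In Sections 2–5, implicit constants depend only on $d,K,p$.

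Jensen's inequality gives
$$q(y)=\varphi(y)\,\mathbb Ee^{X\cdot y-|X|^2/2}\ge e^{-\mathbb E|X|^2/2}\varphi(y)\gtrsim\varphi(y).\tag{1}$$
Let $\nu(dx)=e^{\kappa|x|^2/2}P(dx)$. The subgaussian condition with $\lambda=\kappa z$ says that $\int e^{-\kappa|x-z|^2/2}\nu(dx)\le1$. Covering shells by unit balls, we get for all $z$ and $r\ge0$
$$\nu(B(z,1))\lesssim1,\qquad \nu(r\le|x|\le r+1)\lesssim(1+r)^{d-1},\qquad P(|X|\ge r)\lesssim(1+r)^{d-1}e^{-\kappa r^2/2}.\tag{2}$$
The following converse supplies our examples.

**Lemma 4.** There is $c_0=c_0(d,K)>0$ with the following property. If $\nu$ is a symmetric measure giving mass at most $c_0$ to every unit ball, then $e^{-\kappa|x|^2/2}\nu$, completed to a probability measure by an atom at $0$, belongs to $\mathcal G_K$.

*Proof.* The mass before completion is $O(c_0)$. By symmetry,
$$\mathbb Ee^{\lambda\cdot X}-1=\int(\cosh(\lambda\cdot x)-1)e^{-\kappa|x|^2/2}\nu(dx).$$
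For $|\lambda|\le1$ this is $O(c_0|\lambda|^2)$, since $\cosh(\lambda\cdot x)-1\le|\lambda|^2\cosh|x|$. For $|\lambda|\ge1$ it is $O(c_0e^{K^2|\lambda|^2/2})$, by completing the square. For small $c_0$, both are at most $e^{K^2|\lambda|^2/2}-1$. ∎

Next we compare $W_p$ with a dual Sobolev norm, in the spirit of [9]. Let $p>1$ and $p'=p/(p-1)$. In this lemma all measures, including $\mu$, are arbitrary probability measures with all moments finite.

**Lemma 5.**

(a) If $\zeta_0,\zeta_1\ge\mu/2$ and $|\zeta_1f-\zeta_0f|\le B\|\nabla f\|_{L^{p'}(\mu)}$ for all $f$, then $W_p(\zeta_0,\zeta_1)\le2B$.

(b) $W_p(\zeta,\mu)\le(1-2^{-1/p})^{-1}W_p(\frac{\zeta+\mu}2,\mu)$.

(c) If $|\zeta f-\mu f|\le B\|\nabla f\|_{L^2(\mu)}$ for all $f$, then $W_2(\zeta,\mu)\le4B$.

(d) If $S$ is supported on a set of diameter $D$ and $S_k$ is its empirical measure from $k$ samples, then $\mathbb EW_2^2(S_k*\gamma,S*\gamma)\le32e^{2D^2}/k$.

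*Proof.* (a) By Hahn–Banach there is a vector field $V$ with $\|V\|_{L^p(\mu)}\le B$ and $\zeta_1f-\zeta_0f=\int V\cdot\nabla f\,d\mu$. The path $\zeta_t=(1-t)\zeta_0+t\zeta_1$ solves the continuity equation with velocity $v_t=V\,d\mu/d\zeta_t$. Since $d\mu/d\zeta_t\le2$, we have $\|v_t\|_{L^p(\zeta_t)}\le2B$. Apply the Benamou–Brenier bound $W_p(\zeta_0,\zeta_1)\le\int_0^1\|v_t\|_{L^p(\zeta_t)}dt$ [10, Theorem 8.3.1].

(b) Convexity of $W_p^p$ gives $W_p(\zeta,\frac{\zeta+\mu}2)\le2^{-1/p}W_p(\zeta,\mu)$. Now use the triangle inequality.

(c) Combine (a) and (b).

(d) This is essentially [1, Proposition 6]. Center $S$, so that $|x|\le D$ on its support. As in (1), $S*\varphi\ge e^{-D^2/2}\varphi$. The field $J_x=x\int_0^1\varphi_{tx}\,dt$ satisfies
$$\gamma_xf-\gamma f=\int J_x\cdot\nabla f\,dy,\qquad\int\frac{|J_x|^2}{\varphi}\,dy\le D^2e^{D^2}.$$
Thus (c) applies with $B^2=\int|\int J_x\,d(S_k-S)|^2/(S*\varphi)\,dy$. By independence, $\mathbb EB^2\le D^2e^{3D^2/2}/k\le2e^{2D^2}/k$. ∎

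Finally, take $P=N(0,K^2I)$ and let $\bar X_n$ be the sample mean. Then $W_p(\mu_n,\mu)\ge|\bar X_n|$ and $\mathrm{KL}(\mu_n\|\mu)\ge|\bar X_n|^2/(2+2K^2)$. This proves the lower bounds $n^{-p/2}$ and $n^{-1}$ wherever they are claimed. The suprema of $\mathbb EW_p^p$ and $\mathbb E\,\mathrm{KL}$ are also bounded above by moments of $P$. It therefore suffices to prove the remaining rates for large $n$.

## 3. A transport inequality

In this section $K\ge1$, $P\in\mathcal G_K$ and $p>1$. Define
$$\tau=\frac{1+\kappa}2,\qquad\beta=\frac{(1-\kappa)^2}8=\frac{(1-\tau)^2}2=\frac{\tau^2-\kappa}2,$$
$$A(0)=0,\qquad A(\rho)=1+\frac{e^{(p-1)\beta\rho^2}}{1+\rho}\quad(\rho>0).$$
We divide the density $q$ among the points $x$ using the weights
$$w_x(y)=\varphi_x(y)+\varphi(y)+e^{\kappa|x|^2/2-|y-\tau x|}\varphi(y).$$
By (2), $\int e^{-|y-\tau x|}\nu(dx)\lesssim1$. Together with (1), this gives
$$\int w_x(y)\,P(dx)\lesssim q(y).\tag{3}$$

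**Lemma 6.** For each $x$ and $0\le\rho\le|x|$ there are probability measures $a,b$, depending measurably on $(x,\rho)$, such that $b$ is a translate of $a$ by a vector of length $|x|-\rho$ and, for all $f$,
$$|af-\gamma f|+|bf-\gamma_xf|\lesssim A(\rho)^{1/p}\|\nabla f\|_{L^{p'}(w_x)}.$$

*Proof.* If $\rho=0$, take $a=\gamma$ and $b=\gamma_x$. Otherwise put $r=|x|$ and $u=x/r$. Let $\omega_t$ be the uniform probability measure on the disc $\{tu+z:z\perp u,\ |z|\le1\}$, which is a point if $d=1$. Take
$$a=\omega_{\tau\rho},\qquad b=\omega_{r-(1-\tau)\rho}.$$
These differ by a translation of length $r-\rho$.

The measure $\bar\omega=\int_0^1\omega_t\,dt$ satisfies $\bar\omega\lesssim\gamma$. The Gaussian $L^1$ Poincaré inequality $\gamma|f-\gamma f|\le\sqrt{\pi/2}\,\gamma|\nabla f|$ therefore gives $|\bar\omega f-\gamma f|\lesssim\gamma|\nabla f|$. Since $\frac d{dt}\omega_tf=\omega_t(u\cdot\nabla f)$, we also have $|\omega_0f-\bar\omega f|\le\bar\omega|\nabla f|\lesssim\gamma|\nabla f|$.

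Let $T$ be the cylinder swept out by the discs with $0\le t\le\tau\rho$. Integrating along $T$ and using Hölder's inequality,
$$|af-\gamma f|\lesssim\gamma|\nabla f|+\int_T|\nabla f|\,dy\le\Big[1+\Big(\int_Tw_x^{1-p}\,dy\Big)^{1/p}\Big]\|\nabla f\|_{L^{p'}(w_x)}.$$
The same argument, started at $x$ in direction $-u$, bounds $|bf-\gamma_xf|$. There $T$ is replaced by the cylinder $T'$ of length $(1-\tau)\rho$ based at $x$. It remains to bound the integrals of $w_x^{1-p}$ over $T$ and $T'$ by $O(A(\rho))$.

On $T'$, use $w_x\ge\varphi_x$:
$$\int_{T'}w_x^{1-p}\,dy\lesssim\int_0^{(1-\tau)\rho}e^{(p-1)t^2/2}dt\lesssim A(\rho).$$
This integral is zero when $\kappa=1$.

On $T$, write $y=tu+z$ and $s=\tau\rho$. We have
$$|y-\tau x|\le1+(s-t)+(r-\rho),\qquad \frac{\kappa r^2}2-(r-\rho)\ge\frac{\kappa\rho^2}2-\frac1{2\kappa},\qquad t^2\le s^2-s(s-t).$$
The middle inequality follows from $r^2\ge\rho^2+(r-\rho)^2$. The third term of $w_x$ now gives
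$$w_x(y)^{-1}\lesssim\exp\big(\beta\rho^2-(s/2-1)(s-t)\big).$$
Raising this to the power $p-1$ and integrating over $0\le t\le s$ gives $O(e^{(p-1)\beta\rho^2}/(1+s))=O(A(\rho))$. ∎

**Proposition 7.** Let $\xi\ge-1$ be bounded and measurable with $\int\xi\,dP=0$, and let $\mu'=((1+\xi)P)*\gamma$. For every measurable function $\rho$ with $0\le\rho(x)\le|x|$,
$$W_p^p(\mu',\mu)\lesssim\int\Big[|\xi|^pA(\rho)+|\xi|\,(|x|-\rho)^p\Big]dP.$$

*Proof.* Let $g_\pm=\xi_\pm/2$, $c=\int g_+dP=\int g_-dP$, and $\zeta=((1-g_-)P)*\gamma$. Then $\zeta\ge\mu/2$ and
$$\mu=\zeta+\int g_-\gamma_x\,dP,\qquad\frac{\mu+\mu'}2=\zeta+\int g_+\gamma_x\,dP.$$
By Lemma 5(b), it suffices to bound the distance from each of these to $\zeta+c\gamma$. Let $a_x,b_x$ be given by Lemma 6 with $\rho=\rho(x)$. For $g=g_\pm$, consider the chain
$$\zeta+\int g\gamma_x\,dP\ \to\ \zeta+\int gb_x\,dP\ \to\ \zeta+\int ga_x\,dP\ \to\ \zeta+c\gamma.$$
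All four are probability measures dominating $\mu/2$. The middle step is done by translations, at $W_p^p$-cost at most $\int g(|x|-\rho)^pdP$. For the first step, Lemma 6, Hölder's inequality and (3) give
$$\Big|\int g\,(\gamma_xf-b_xf)\,dP\Big|\lesssim\Big(\int g^pA(\rho)\,dP\Big)^{1/p}\|\nabla f\|_{L^{p'}(\mu)}.$$
By Lemma 5(a), its cost is $O(\int g^pA(\rho)dP)$. The last step is bounded in the same way. ∎

**Corollary 8.** If $P\in\mathcal G_1$, then $\operatorname{Var}_\mu f\le C_d\,\mu|\nabla f|^2$. Consequently $W_2^2(\mu_n,\mu)\lesssim\chi^2(\mu_n\|\mu)$.

*Proof.* Apply Lemma 6 with $\kappa=1$, $p=2$ and $\rho=|x|$. Then $a=b$ and $A\le2$, so (3) gives $\int(\gamma_xf-\gamma f)^2dP\lesssim\mu|\nabla f|^2$. As in [11], decompose
$$\operatorname{Var}_\mu f=\int\operatorname{Var}_{\gamma_x}f\,dP+\operatorname{Var}_P(\gamma_Xf).$$
We have just bounded the second term, and the Gaussian Poincaré inequality bounds the first. The last assertion follows from Lemma 5(c) and $|\mu_nf-\mu f|^2\le\chi^2(\mu_n\|\mu)\operatorname{Var}_\mu f$. ∎

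## 4. Proof of Theorem 2

Here $\kappa<1$, $\beta>0$ and $2\theta=(1+\kappa)^2/(1+\kappa^2)$. Direct calculation gives
$$(p-1)\beta-\frac{(2-p)\kappa}4=\frac{1+\kappa^2}8\,(p-2\theta).\tag{4}$$

Given a countable Borel partition $(Q_j)$ of $\mathbb R^d$, discard the $P$-null cells and let $n_j=nP_n(Q_j)$. Define $\xi$ and $\bar\mu_n$ by
$$(1+\xi)P=\sum_j\frac{n_j}nP(\cdot|Q_j),\qquad\bar\mu_n=((1+\xi)P)*\gamma.$$
The random function $\xi$ is almost surely bounded, and
$$\mathbb E\,\xi(x)^2\le\frac1{nP(Q_j)}\qquad(x\in Q_j).\tag{5}$$
By convexity,
$$W_p^p(\mu_n,\bar\mu_n)\le\sum_{j:\,n_j>0}\frac{n_j}nW_p^p\big(P_n(\cdot|Q_j)*\gamma,\ P(\cdot|Q_j)*\gamma\big).\tag{6}$$
Given the counts, the samples in $Q_j$ are independent with law $P(\cdot|Q_j)$. So Lemma 5(d) applies to each bounded cell.

### 4.1. The range $p<2\theta$

By monotonicity in $p$ and Jensen's inequality, we may assume $1<p<2\theta<2$. Partition $\mathbb R^d$ into unit cubes. By (6), Lemma 5(d) and Jensen's inequality,
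$$\mathbb EW_p^p(\mu_n,\bar\mu_n)\lesssim\frac1n\sum_j\mathbb E\,n_j^{1-p/2}\le n^{-p/2}\sum_jP(Q_j)^{1-p/2}.$$
Proposition 7 with $\rho(x)=|x|$, together with (5), gives
$$\mathbb EW_p^p(\bar\mu_n,\mu)\lesssim n^{-p/2}\sum_jP(Q_j)^{1-p/2}\sup_{x\in Q_j}A(|x|).$$
Let $r_j$ be the distance from $Q_j$ to $0$. By (2), the summands in both series are at most
$$\exp\Big(\Big[(p-1)\beta-\frac{(2-p)\kappa}4\Big]r_j^2+O(1+r_j)\Big).$$
By (4), both series are $O(1)$. The matching lower bound was proved in Section 2.

### 4.2. The upper bound for $p>2\theta$

Let $L$ be the largest solution of $n=L^{3-d}e^{(1+\kappa^2)L^2/4}$, so that $L\asymp\sqrt{\log n}$. Put
$$m=L^{d-1}e^{-\kappa L^2/2},\qquad\varepsilon=L^{-1}e^{-\beta L^2}.$$
Then
$$nm\varepsilon^2=1,\qquad\sqrt{m/n}=m\varepsilon=L^{d-2}e^{-\tau^2L^2/2}=n^{-\theta}L^{(d-3)(1-\theta)+1}.\tag{7}$$
The rate to be proved is therefore $m\varepsilon L^{-p}$.

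**Step 1: transport within cells.** Fix a small $\delta>0$. By (2), there is a constant $M$ such that $Q_0=\{|x|>ML\}$ satisfies $\int_{Q_0}|x|^2dP\lesssim1/n$. Partition the complement of $Q_0$ into cells of diameter at most $(\frac\delta2\log n)^{1/2}$. The number of cells can be taken bounded independently of $n$.

Use (6) with exponent $2$. The cell $Q_0$ contributes at most $4\int_{Q_0}|x|^2dP$ in expectation, and Lemma 5(d) handles the others. Hence
$$\mathbb EW_2^2(\mu_n,\bar\mu_n)\lesssim n^{\delta-1}.$$
For $p\le2$ this gives $\mathbb EW_p^p(\mu_n,\bar\mu_n)\lesssim n^{(\delta-1)p/2}$.

For $p>2$, apply the inequality $t^p\le n^{\delta(p-2)}t^2+n^{-1}t^{p+1/\delta}$ to the displacement in an optimal $W_2$ coupling. Since $\mathbb E\mu_n=\mathbb E\bar\mu_n=\mu$ has bounded moments, we get $\mathbb EW_p^p(\mu_n,\bar\mu_n)\lesssim n^{(p-1)\delta-1}$.

Because $\theta<\min(1,p/2)$, we can fix $\delta=\delta(K,p)$ so that the relevant bound is $o(m\varepsilon L^{-p})$.

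**Step 2: transport between cells.** Put $v=|\xi|/\varepsilon$ and $r=|x|$. There are boundedly many cells, so (5) and (7) give
$$\mathbb E\int v^2dP\lesssim m.\tag{8}$$
We apply Proposition 7 to each realization of $\xi$, with
$$\ell=\frac{\log_+v}{\beta L},\qquad\rho=\begin{cases}\min(r,L-\ell),&\ell\le L/2,\\0,&\ell>L/2.\end{cases}$$

*The second term.* In both cases $r-\rho\le(r-L)_++2\ell$. Using $v\log_+^pv\lesssim v^2$, we get
$$|\xi|(r-\rho)^p\lesssim\varepsilon L^{-p}\big[v^2+(L(r-L)_+)^{2p}\big].$$
By (2), $P(|X|\ge L+t/L)\lesssim m(1+t)^{d-1}e^{-\kappa t}$ for $t\ge0$. Hence $\int(L(r-L)_+)^{2p}dP\lesssim m$. With (8), the second term contributes $O(m\varepsilon L^{-p})$ in expectation.

*The first term.* We use $\varepsilon^pA(L)\asymp\varepsilon L^{-p}$, and $A(s)\lesssim A(t)$ for $s\le t$.

Suppose $p\ge2$. If $\ell\le L/2$, then $(L-\ell)^2\le L^2-L\ell$, so $A(\rho)\lesssim A(L)\max(1,v)^{1-p}$. If $\ell>L/2$, then $A(\rho)=0$. In either case
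$$|\xi|^pA(\rho)\lesssim\varepsilon L^{-p}\min(v^p,v)\le\varepsilon L^{-p}v^2,$$
and (8) applies.

Suppose $2\theta<p<2$, and put $H(x)=(A(\min(r,L))/A(L))^{2/(2-p)}$. Young's inequality gives
$$|\xi|^pA(\rho)\lesssim\varepsilon L^{-p}v^pH^{1-p/2}\le\varepsilon L^{-p}(v^2+H).$$
It remains to show that $\int H\,dP\lesssim m$. The region $r>L$ contributes $O(m)$ by (2). By (4), the constant $c=2(p-1)\beta/(2-p)-\kappa/2$ is positive. For $r\le L$ we have $(1+L)/(1+r)\le1+L-r$ and $L^2-r^2\ge L-r$. Therefore
$$H(x)e^{-\kappa r^2/2}\lesssim e^{-\kappa L^2/2}(1+L-r)^{2/(2-p)}e^{-c(L-r)}.$$
Every shell of unit width in $B(0,L)$ has $\nu$-mass $O(L^{d-1})$. Summing over these shells gives $O(m)$.

Thus $\mathbb EW_p^p(\bar\mu_n,\mu)\lesssim m\varepsilon L^{-p}$. Together with Step 1, this proves the upper bound.

### 4.3. The lower bound for $p>2\theta$

We replace the distant atom in the two-point example of [2] by a sphere. Let $U_L$ be the uniform law on $\{|x|=L\}$, and let
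$$P=(1-cm)\delta_0+cm\,U_L.$$
The measure $L^{d-1}U_L$ gives bounded mass to unit balls. By Lemma 4, $P\in\mathcal G_K$ for a small constant $c>0$.

For $|x|=L$ and $s\in[\tau L,\tau L+1/L]$, the density of $|x+Z|$ at $s$ is
$$(2\pi)^{-d/2}s^{d-1}e^{-(L-s)^2/2}\int_{S^{d-1}}e^{-sL|\omega-x/L|^2/2}d\omega\lesssim e^{-\beta L^2},$$
because the integral is $O((sL)^{-(d-1)/2})$. On this interval the radial density of $\mu$ is therefore
$$O\big(L^{d-1}e^{-\tau^2L^2/2}+me^{-\beta L^2}\big)=O(Lm\varepsilon).$$
Hence we can fix a constant $\delta\in(0,1)$ such that
$$\mu\big(\tau L<|y|\le\tau L+\delta/L\big)\le\tfrac14\sqrt c\,m\varepsilon.\tag{9}$$

Let $\hat m$ be the fraction of samples on the sphere. Since $m\to0$ and $nm=\varepsilon^{-2}\to\infty$, the central limit theorem shows that
$$\hat m-cm\ge\sqrt{cm/n}=\sqrt c\,m\varepsilon$$
with probability at least $1/10$ for large $n$.

Let $\Omega=\{|y|>\tau L+\delta/L\}$. The number $\gamma_x(\Omega)-\gamma(\Omega)$ is the same for all $|x|=L$, and it tends to $1$ because $0<\tau<1$. On the event above,
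$$\mu_n(\Omega)-\mu(\Omega)=(\hat m-cm)(\gamma_x(\Omega)-\gamma(\Omega))\ge\tfrac12\sqrt c\,m\varepsilon.$$
By (9), every coupling then moves mass at least $\frac14\sqrt c\,m\varepsilon$ from $\Omega$ into $\{|y|\le\tau L\}$. This mass travels at least $\delta/L$, so $\mathbb EW_p^p(\mu_n,\mu)\gtrsim m\varepsilon L^{-p}$. ∎

## 5. Proof of Theorem 1

The $W_2$ rate for $K>1$ is Theorem 2 with $p=2$. The other upper bounds come from the truncated information
$$I_R=\int_{|x|\le R}\int\frac{\varphi_x(y)^2}{q(y)}\,dy\,P(dx),$$
which increases to $1+I_{\chi^2}(P)$ as $R\to\infty$.

### 5.1. The truncated information

**Lemma 9.** For $P\in\mathcal G_K$ and $R\ge1$,
$$I_R\lesssim\begin{cases}1,&K<1,\\R^{d-1},&K=1,\\R^d,&K>1.\end{cases}$$

*Proof.* Let $\Pi_y(dx)=\varphi_x(y)P(dx)/q(y)$ be the posterior law, and let $F(y)=\int\varphi(y-x)\Pi_y(dx)\le1$. If $|y|>2R$ and $|x|\le R$, then $\varphi(y-x)\le\varphi(y/2)$. Hence
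$$I_R\le2^d+\int_{|y|\le2R}F(y)\,dy.\tag{10}$$
This gives the bound $R^d$.

If $K<1$, choose $\delta\in(0,1)$ with $\kappa(1-\delta)^2>1$. Then
$$F(y)\le e^{-\delta^2|y|^2/2}+\frac{P(|X|\ge(1-\delta)|y|)}{q(y)},$$
which has bounded integral by (1) and (2).

Now let $K=1$. By (10) and polar coordinates, it suffices to prove, for every unit vector $u$,
$$\int_0^\infty F(tu)\,dt\lesssim1.\tag{11}$$
For integers $j\ge0$ and real $t$, define
$$S_j=\{j\le x\cdot u<j+1\},\qquad G_j(t)=\int_{S_j}e^{tx\cdot u-|x|^2/2}dP,\qquad G(t)=\frac{q(tu)}{\varphi(tu)}.$$
Then $\pi_j(t):=\Pi_{tu}(S_j)=G_j(t)/G(t)\le1$, and $G\gtrsim1$ by (1).

For $t\ge0$, the points with $x\cdot u<0$ contribute at most $e^{-t^2/2}$ to $F(tu)$. On $S_j$ we have $\varphi(tu-x)\lesssim e^{-(t-j)^2/4}$. Substituting $t=j+z$,
$$\int_0^\infty F(tu)\,dt\lesssim1+\int_{\mathbb R}e^{-z^2/4}\sum_{j\ge0}\pi_j(j+z)\,dz.$$
So (11) follows once we show that the sum is $O(1+|z|)$.

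Fix $z$ and let $k=\lceil4|z|+4\rceil$. Chernoff's bound gives $P(S_j)\le e^{-j^2/2}$. Thus, for $j\ge k$,
$$G_j(j+z)\le e^{(j+z)^2/2-j^2/2}\le e^{2j|z|}.$$
Let $i$ be the least index $i\ge k$ with $G_i(i+z)\ge e^{-i}$, or $i=\infty$ if there is none.

- If $k\le j<i$, then $\pi_j(j+z)\lesssim e^{-j}$.
- If $j\ge i+k$, then $i$ and $j-i$ are both at least $k$, so $i(j-i)\ge kj/2$. Hence
$$G(j+z)\ge G_i(j+z)\ge e^{i(j-i)}G_i(i+z)\ge e^{kj/2-j}.$$
It follows that $\pi_j(j+z)\le e^{2j|z|+j-kj/2}\le e^{-j}$.
- At most $2k$ indices remain, and each contributes at most $1$.

The sum is therefore $O(k)=O(1+|z|)$. ∎

Letting $R\to\infty$ shows that $I_{\chi^2}$ is bounded on $\mathcal G_K$ when $K<1$, and when $K=1$ and $d=1$.

### 5.2. Upper bounds

Choose $R\asymp\sqrt{\log n}$ with $P(|X|>R)\le n^{-4}$. Let $E$ be the event that all samples lie in $B_R=\{|x|\le R\}$. Given $E$, they are independent with law $P^R=P(\cdot|B_R)$. The bias–variance decomposition and data processing give
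$$\mathbb E[\chi^2(\mu_n\|\mu)\mid E]\le\chi^2(P^R\|P)+\frac{I_R}{nP(B_R)}\lesssim\frac{1+I_R}n.$$
We have $\mathrm{KL}\le\chi^2$ always, and $W_2^2\lesssim\chi^2$ for $K\le1$ by Corollary 8.

By convexity, both KL and $W_2^2$ are at most $\frac1n\sum_i|X_i|^2+\mathbb E|X|^2$, which is bounded in $L^2$. Their contributions on $E^c$ are thus $O(\mathbb P(E^c)^{1/2})=O(n^{-3/2})$. Lemma 9 now gives all the remaining upper bounds.

### 5.3. Logarithmic lower bounds

As in [1, 2], we use separated atoms. Let $K\ge1$, and now define $L$ by $c_0e^{-L^2/2}=1/n$. Choose a symmetric $7$-separated set $\mathcal X\subset\{L\le|x|\le KL\}$ with
$$|\mathcal X|\asymp L^{d-1}\ \text{ if }K=1,\qquad|\mathcal X|\asymp L^d\ \text{ if }K>1.$$
Give each of its points mass $1/n$, and put the remaining mass at $0$. Since $1/n\le c_0e^{-\kappa|x|^2/2}$ on $\mathcal X$, Lemma 4 gives $P\in\mathcal G_K$. Separation gives $q(y)\lesssim1/n$ for $|y|\ge L$.

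For $x\in\mathcal X$ put $x^*=x+2x/|x|$. The balls $B(x^*,1)$ are disjoint, and $B(x^*,2)\subset\{|y|\ge L\}$. Call $x$ *heavy* if it is sampled at least $k$ times. Then $q_n\gtrsim k/n$ on $B(x^*,1)$. For a large enough constant $k$, every heavy $x$ therefore satisfies
$$\mu_n(B(x^*,1))-\mu(B(x^*,2))\ge\frac1n,\qquad\int_{B(x^*,1)}(\sqrt{q_n}-\sqrt q)^2\ge\frac1n.$$
The first inequality forces mass $1/n$ from $B(x^*,1)$ to travel distance at least $1$. Also $\mathrm{KL}(\mu_n\|\mu)\ge\int(\sqrt{q_n}-\sqrt q)^2$. So both $W_2^2$ and KL are at least $1/n$ times the number of heavy points.

The probability that a given point is heavy tends to $\mathbb P(\mathrm{Poisson}(1)\ge k)>0$. Both expectations are therefore $\gtrsim|\mathcal X|/n$, which proves the remaining lower bounds in the table.

### 5.4. Infinite information

For $K>1$ and $d=1$, a law in $\mathcal G_K$ with $I_{\chi^2}=\infty$ is given by [2, Proposition 2]. For $d\ge2$ it suffices to treat $K=1$, since the classes increase with $K$.

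Set $L_0=0$, and choose $L_k\ge L_{k-1}+7$ with $L_k\ge ke^{(L_{k-1}+2)^2}$. Let $\mathcal X_k$ be a symmetric $7$-separated subset of the sphere of radius $L_k$ with $|\mathcal X_k|\gtrsim L_k$. This is possible because $d\ge2$. Give each point of $\mathcal X_k$ mass $m_k=c_0e^{-L_k^2/2}$, and put the remaining mass at $0$. By Lemma 4, $P\in\mathcal G_1$.

In the region $|y|\ge L_k+L_{k-1}$ we have $q(y)\lesssim m_k$. Indeed, the origin and the earlier spheres are at distance at least $L_k$ from $y$, while all other atoms are separated and have mass at most $m_k$.

For each $x\in\mathcal X_k$, this region contains a unit ball on which $|y-x|\le L_{k-1}+2$. Hence
$$1+I_{\chi^2}(P)\ge\sum_{x\in\mathcal X_k}m_k\int\frac{\varphi_x^2}q\,dy\gtrsim L_ke^{-(L_{k-1}+2)^2}\ge k.$$
Since $k$ is arbitrary, $I_{\chi^2}(P)=\infty$. ∎

## 6. Proof of Theorem 3

After scaling to $\sigma=1$, the cube becomes $[-a,a]^d$, where $a$ is the reciprocal of the original noise level. Write $C$ for the capacity.

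**(a)** Let $\psi(x)=\mathrm{KL}(\gamma_x\|\mu)$. Since $\gamma_x(\log q)=-h(\gamma)-\psi(x)$,
$$h(\mu)-h(\mu_n)=\mathrm{KL}(\mu_n\|\mu)-(P_n-P)\psi.$$
By convexity, $0\le\psi(x)\le\frac12\mathbb E|x-X|^2$. On the cube this is at most $2a^2d$. On $\mathcal G_K$, each coordinate has variance at most $K^2$ and fourth moment at most $16K^4$, so $\|\psi\|_{L^2(P)}\le\frac52dK^2$. Thus $\mathbb E|(P_n-P)\psi|$ is bounded by the first term in (a).

For the KL term we use the soft-covering argument of [12], which [2] also applies to this problem. Let $Y=X_1+Z$. Symmetry, Jensen's inequality over $X_2,\dots,X_n$, and $\log(1+u)\le u^s/s$ give
$$\mathbb E\,\mathrm{KL}(\mu_n\|\mu)=\mathbb E\log\frac{q_n(Y)}{q(Y)}\le\mathbb E\log\Big(1+\frac{\varphi(Z)}{nq(Y)}\Big)\le\frac1{sn^s}\,\mathbb E\Big(\frac{\varphi(Z)}{q(Y)}\Big)^s.$$
Put $t=s/(1-s)$. Any positive probability density $g$ satisfies $\mathbb E[g(Y)/q(Y)]=1$. Hölder's inequality therefore gives
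$$\mathbb E\Big(\frac{\varphi(Z)}{q(Y)}\Big)^s\le\Big[\mathbb E\Big(\frac{\varphi(Z)}{g(Y)}\Big)^t\Big]^{1-s}.$$
It suffices to find $g$ for which the bracket is at most $M_s^t$.

*The subgaussian class.* Put $\alpha=1+t$, $V=1+\alpha K^2$ and $b=t/V$. Let $g$ be the density of $N(0,VI)$. A Gaussian integral gives
$$\mathbb E\Big(\frac{\varphi(Z)}{g(x+Z)}\Big)^t=V^{dt/2}(\alpha-b)^{-d/2}e^{c|x|^2/2},\qquad c=\frac{\alpha b}{\alpha-b}.$$
We have $(\alpha-b)(1-cK^2)=\alpha-bV=1$. Subgaussianity gives
$$\mathbb Ee^{c|X|^2/2}=\mathbb Ee^{\sqrt c\,X\cdot Z}\le(1-cK^2)^{-d/2}.$$
The bracket is therefore at most $V^{dt/2}=M_s^t$.

*The cube.* Let $g_1$ be the output density of a capacity-achieving input on $[-a,a]$. The optimality condition for capacity [13] states that $\mathrm{KL}(N(x,1)\|g_1)\le C$ for all $|x|\le a$. Take $g=g_1^{\otimes d}$.

For $x$ in the cube, the function $U(z)=\log(\varphi(z)/g(x+z))$ satisfies $\mathbb EU(Z)\le dC$. Its gradient is $x$ minus the posterior mean of the product capacity-achieving input given the output $x+z$. Both points lie in the cube, so $U$ is $2a\sqrt d$-Lipschitz. Gaussian concentration gives
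$$\mathbb Ee^{tU(Z)}\le e^{tdC+2t^2a^2d}=M_s^t.$$
This proves (a).

**Upper bounds in (b) and (c).** For fixed $s$ and $\eta$, part (a) gives risk at most $\eta$ once $n\ge(2/(s\eta))^{1/s}M_s$ and $n$ exceeds a constant times $d^2$. Let $d\to\infty$ and then $s\to0$.

**Lower bound in (c).** Take $P=N(0,K^2I)$. Then $h(\mu)=h(\gamma)+\frac d2\log(1+K^2)$, whereas $h(\mu_n)\le h(\gamma)+\log n$ for every sample. Risk at most $\eta$ therefore requires $n\ge e^{-\eta}(1+K^2)^{d/2}$.

**Lower bound in (b).** We recall the argument of [1]. For $0<R<C$, the channel coding theorem gives a code in the cube with $k=\lceil e^{dR}\rceil$ words and exponentially small maximal error probability. By Fano's inequality, $h(P*\gamma)-h(\gamma)=H(P)+o(1)$ uniformly over laws $P$ on the code, where $H$ is Shannon entropy. Estimating $H(P)$ on $k$ symbols to a sufficiently small constant error requires $\Omega(k/\log k)$ samples [14, 15]. Let $R\uparrow C$. ∎

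## References

1. Z. Goldfeld, K. Greenewald, J. Niles-Weed, Y. Polyanskiy. Convergence of smoothed empirical measures with applications to entropy estimation. *IEEE Trans. Inform. Theory* 66 (2020). arXiv:1905.13576.
2. A. Block, Z. Jia, Y. Polyanskiy, A. Rakhlin. Rate of convergence of the smoothed empirical Wasserstein distance. arXiv:2205.02128.
3. G. Fu, W. S. Lee. Approximation and generalization abilities of score-based neural network generative models for sub-Gaussian distributions. arXiv:2505.10880.
4. A. Wibisono, Y. Wu, K. Y. Yang. Optimal score estimation via empirical Bayes smoothing. arXiv:2402.07747.
5. S. Nietert, Z. Goldfeld, K. Kato. Smooth $p$-Wasserstein distance: structure, empirical approximation, and statistical applications. arXiv:2101.04039.
6. Z. Goldfeld, K. Kato, S. Nietert, G. Rioux. Limit distribution theory for smooth $p$-Wasserstein distances. *Ann. Appl. Probab.* 34 (2024).
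7. A. Cosso, M. Martini, L. Perelli. Mean convergence rates for Gaussian-smoothed Wasserstein distances and classical Wasserstein distances. arXiv:2504.17477.
8. J. Yang, Y. Zhang. Two-sample inference for Gaussian-smoothed Wasserstein costs with finite moments. arXiv:2605.09084.
9. R. Peyre. Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance. *ESAIM Control Optim. Calc. Var.* 24 (2018).
10. L. Ambrosio, N. Gigli, G. Savaré. *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed. Birkhäuser, 2008.
11. J.-B. Bardet, N. Gozlan, F. Malrieu, P.-A. Zitt. Functional inequalities for Gaussian convolutions of compactly supported measures: explicit bounds and dimension dependence. arXiv:1507.02389.
12. M. Hayashi. General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel. *IEEE Trans. Inform. Theory* 52 (2006).
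13. J. G. Smith. The information capacity of amplitude- and variance-constrained scalar Gaussian channels. *Information and Control* 18 (1971).
14. G. Valiant, P. Valiant. A CLT and tight lower bounds for estimating entropy. ECCC TR10-179 (2010).
15. Y. Wu, P. Yang. Minimax rates of entropy estimation on large alphabets via best polynomial approximation. *IEEE Trans. Inform. Theory* 62 (2016).
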